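\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp Cauchy theory for the bosonic Boltzmann-Nordheim equation]{On the sharp local Cauchy theory for the homogeneous Boltzmann-Nordheim equation for bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

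\begin{abstract}
The Boltzmann-Nordheim equation governs the velocity distribution of a dilute Bose gas. We study its spatially homogeneous version in dimension $d\geq3$, for cut-off Maxwellian and hard potentials, without isotropy. We prove local well-posedness for all data with finite mass and energy that lie in a scale-critical Lorentz space, which is $L^{3/2,1}$ for hard spheres in $\R^3$. This covers all of $L^1_2\cap L^\infty$, with no pointwise decay and no additional moment. We then show that the threshold is sharp. Below it, and already in $L^{3/2}$ for hard spheres, arbitrarily small perturbations cause norm inflation, or blow-up, in arbitrarily short time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The velocity distribution $f(t,v)\geq0$ of a homogeneous dilute gas of bosons in $\R^d$ obeys the Boltzmann-Nordheim equation
\begin{equation}\label{BN}
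\partial_tf=Q(f)=\int_{\R^d\times\Sp^{d-1}}B\left[f'f'_*(1+f+f_*)-ff_*(1+f'+f'_*)\right]dv_*d\sigma.
\end{equation}
As usual $f_*=f(v_*)$, $f'=f(v')$ and $f'_*=f(v'_*)$, with
$$v'=\frac{v+v_*}{2}+\frac{\abs{v-v_*}}{2}\sigma,\qquad v'_*=\frac{v+v_*}{2}-\frac{\abs{v-v_*}}{2}\sigma,\qquad\cos\theta=\frac{v-v_*}{\abs{v-v_*}}\cdot\sigma.$$

\subsection{The problem and its motivations}

We work under the hypotheses of Briant and Einav \cite{BE}: $d\geq3$ and
$$B=\abs{v-v_*}^\gamma b(\cos\theta),\qquad 0\leq\gamma\leq1,$$
where $b$ is bounded, positive and continuous on $(-1,1)$. Hard spheres correspond to $\gamma=1$ and $b$ constant. The bracket in \eqref{BN} is invariant under $\sigma\to-\sigma$, so we may and do take $b$ even.

For fixed $v$ we write $d\mu=B\,dv_*d\sigma$ and set
\begin{gather*}
\nu(f)=\int f_*\,d\mu,\qquad G(f,g)=\int f'g'_*\,d\mu,\qquad N(f,g)=\int f'g_*\,d\mu,\\
\T(f,g,h)=\int f_*g'h'_*\,d\mu,\qquad V(f,g)=G(f,g)-N(f,g)-N(g,f).
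\end{gather*}
Both $G$ and $V$ are symmetric. A repeated argument is written once, as in $G(f)=G(f,f)$. Then
$$Q=Q_2+Q_3,\qquad Q_2(f)=G(f)-f\nu(f),\qquad Q_3(f)=\T(f)+fV(f).$$
The part $Q_2$ is the classical Boltzmann operator, for which finite mass and energy suffice for existence and uniqueness \cite{MW}. These two quantities do not control $Q_3$. Our aim is to determine how much integrability has to be added.

\subsection{\textit{A priori} expectations for the critical space}

Two observations suggest the answer. The first is that $Q_3$ has a scaling. If
$$p_c=\frac{2d}{d+\gamma},\qquad u^\lambda(v)=\lambda^{d/p_c}u(\lambda v),$$
then a change of variables gives
\begin{equation}\label{scaling}
Q_3(u^\lambda)=Q_3(u)^\lambda,\qquad V(u^\lambda)(v)=V(u)(\lambda v).
\end{equation}
As $\lambda\to\infty$ the function $u^\lambda$ tends to $0$ in $L^p$ for $p<p_c$, while its evolution does not slow down. One therefore expects a threshold at $p_c$.

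The second is that the equation can be written
\begin{equation}\label{PW}
\partial_tf=P(f)+fW(f),\qquad P=G+\T,\qquad W=V-\nu,
\end{equation}
with $P(f)\geq0$. Thus $W(f)(v)$ is a rate at which particles of velocity $v$ are multiplied. A local theory should hold exactly in those spaces whose norm bounds this rate.

\subsection{Previous studies}

Most of the literature on \eqref{BN} concerns isotropic solutions in $\R^3$. Lu constructed global measure solutions \cite{Lu04}. Finite time blow-up and condensation for hard spheres are due to Escobedo and Vel\'azquez \cite{EV14,EV15} and to Lu \cite{Lu13,Lu14}; see Luo and Liu \cite{LuoLiu} for recent results on other kernels. The regularity theory of \cite{Lu14} uses the quantity $\int f\abs{v}^{-1}dv$, which is invariant under the scaling above.

Without isotropy, the reference result for large data is that of Briant and Einav \cite{BE}. For data with finite mass and energy such that $(1+\abs{v}^s)f_0$ is bounded, they proved uniqueness when $s>d-1$. They proved local existence when $s>d+2+\gamma$, or $s>d$ if $\gamma=0$, with an $L^\infty$ blow-up criterion, and creation of moments if $\gamma>0$. Li and Lu \cite{LL} obtained global solutions for kernels of hard sphere type in $\R^3$. Their data are small, have a third moment, and satisfy the same bound with $s=3$. Arkeryd and Nouri \cite{AN} treated bounded data in a slab, with two-dimensional velocities and pseudo-Maxwellian forces.

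For hard spheres in $\R^3$, $\partial_tf=Q_3(f)$ is the four-wave kinetic equation. Its local well-posedness is known when $(1+\abs v)^sf_0\in L^r$ with $s>2-3/r$. This was shown by Germain, Ionescu and Tran \cite{GIT} for $r=2,\infty$, with Radon transform techniques when $r=2$, and by Ampatzoglou and L\'eger \cite{AL3} for $2\leq r\leq\infty$. These spaces are almost critical. Ill-posedness in weighted $L^\infty$ spaces for related wave kinetic equations is studied in \cite{AL1,Zhu}. Young-type inequalities for $G$ can be found in \cite{ACG,HJKL,AL2}.

\subsection{Goals and strategy}

We remove the pointwise decay assumed in \cite{BE}, replace boundedness by a scale-critical condition, and show that this condition cannot be weakened among Lorentz spaces.

The positive results rest on one estimate: $G$ and $N$ map the critical space into $L^\infty$, with no weight. We derive it from Carleman's representation and the endpoint inequality of Oberlin and Stein \cite{OS} for the Radon transform. It makes $Q_3$ a Lipschitz perturbation that loses no moment. We can then adapt the moment method of Mischler and Wennberg \cite{MW}, already used for \eqref{BN} in \cite{BE}, and the one-sided stability estimate of Lu \cite{Lu99} and Lu and Mouhot \cite{LM}.

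The negative results use a cancellation in $V$ between distant scales. A very concentrated bump at the origin feels the rest of the solution only through the rate $W(f)(0)$, and it adds its own contribution to that rate. Stacking such bumps gives blow-up. Finitely many bumps, followed by a rapidly oscillating perturbation, give norm inflation. The overall scheme has precedents for the Euler equations, in the norm inflation of Bourgain and Li \cite{BL} and the layered singularities of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}.

\subsection{Organisation of the article}

The theorems are stated in Section \ref{sec:main}. Section \ref{sec:apriori} contains the bounds on the collision operators and the \textit{a priori} estimate. Moments, uniqueness and existence occupy Sections \ref{sec:moments}, \ref{sec:uniqueness} and \ref{sec:existence}. Sharpness is proved in Section \ref{sec:sharp}. Two auxiliary facts are proved in the Appendix.

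\section{Main results}\label{sec:main}

We first fix the notation. Let $\jp v=(1+\abs v^2)^{1/2}$ and $\norm f_{L^1_k}=\int\abs f\jp v^kdv$. An intersection of spaces carries the sum of the norms. Constants may always depend on $d$, the kernel and the spaces involved.

Let $f^\sharp$ be the decreasing rearrangement of $\abs f$. For $1<p<\infty$ and $1\leq q\leq\infty$, the Lorentz space $L^{p,q}$ has the norm
$$\norm f_{L^{p,q}}=\Big\|s^{1/p-1}\int_0^sf^\sharp\Big\|_{L^q(ds/s)}\simeq\big\|s^{1/p}f^\sharp(s)\big\|_{L^q(ds/s)}.$$
The letter $Y$ always denotes $L^\infty$ or one of these spaces. We use the following standard facts \cite{BS}.
\begin{itemize}
\item $Y$ is a Banach lattice in which Fatou's lemma and Minkowski's integral inequality hold. A linear operator of norm at most $M$ on $L^1$ and on $L^\infty$ has norm at most $M$ on $Y$.
\item $L^{p,p}=L^p$, the space $L^{p,q}$ increases with $q$, and $\norm{\one_A}_{L^{p,q}}=c_{p,q}\abs A^{1/p}$. If $q<\infty$, dominated convergence holds in $L^{p,q}$ and $C_c^\infty$ is dense.
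\item If $1<p<r\leq\infty$ then, with $L^{\infty,\infty}=L^\infty$,
\begin{equation}\label{interp}
\norm f_{L^{p,1}}\leq C\norm f_{L^1}^{1-\vartheta}\norm f_{L^{r,\infty}}^\vartheta,\qquad\vartheta=\frac{1-1/p}{1-1/r}.
\end{equation}
\end{itemize}
The critical space is
$$X=L^{p_c,q_c},\qquad p_c=\frac{2d}{d+\gamma},\qquad q_c=\begin{cases}1&\text{if }(d,\gamma)=(3,1),\\2&\text{otherwise.}\end{cases}$$
We call $Y$ \emph{admissible} if $Y=L^\infty$, or $p>p_c$, or $p=p_c$ and $q\leq q_c$. In that case $L^1\cap Y\subset X$. In all other cases $L^1\cap X\subset Y$.

A \emph{solution} on $[0,T]$ is a non-negative $f\in L^\infty([0,T],L^1_2)\cap L^2([0,T],X)$ that preserves mass and energy and satisfies $f(t)=f_0+\int_0^tQ(f)\,ds$ in $L^1$ for every $t$. Section \ref{sec:apriori} shows that this integral converges. The solutions considered in \cite{BE} belong to this class.

\begin{theorem}\label{theo:unique}
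Let $0\leq f_0\in L^1_2\cap X$ and $T>0$. There is at most one solution $f$ on $[0,T]$ with datum $f_0$. It has the following properties.
\begin{itemize}
\item For every $Y$, if $f_0\in Y$ then $f\in L^\infty([0,T],Y)$.
\item If $\gamma>0$ and $k>2$, then $t^{(k-2)/\gamma}\norm{f(t)}_{L^1_k}$ is bounded on $(0,T]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{theo:exist}
Let $Y$ be admissible and $0\leq f_0\in L^1_2\cap Y$. There is a maximal solution $f\in L^\infty_{\mathrm{loc}}([0,T^*),L^1_2\cap Y)$ with datum $f_0$. Its lifespan $T^*=T^*(f_0)\in(0,\infty]$ does not depend on $Y$, and
\begin{equation}\label{lifespan}
T^*-t\geq c\left(1+\norm{f_0}_{L^1_2}+\norm{f(t)}_X\right)^{-2},\qquad0\leq t<T^*,
\end{equation}
where $c>0$ depends only on $d$ and the kernel.

If $T<T^*(f_0)$ and $0\leq g_{0,j}\to f_0$ in $L^1_2\cap Y$, then $T^*(g_{0,j})>T$ for large $j$, and the corresponding solutions converge to $f$ in $L^1_2\cap Y$, uniformly on $[0,T]$.
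\end{theorem}

\begin{theorem}\label{theo:sharp}
Let $Y=L^{p,q}$ be non-admissible. If $(d,\gamma,p)=(3,1,3/2)$, assume also that $\inf b>0$, as is true for hard spheres. Let $f_0\geq0$ be bounded with compact support, possibly zero, and let $\eps>0$.
\begin{itemize}
\item[(i)] There is a compactly supported $g_0\geq f_0$ in $L^{p_c,1}$ such that
$$\norm{g_0-f_0}_{L^1_2\cap Y}\leq\eps\qquad\text{and}\qquad T^*(g_0)\leq\eps.$$
\item[(ii)] There are a bounded, compactly supported $g_0\geq f_0$ and a time $t\leq\eps$, with $t<T^*(g_0)$, such that the solution $g$ with datum $g_0$ satisfies
$$\norm{g_0-f_0}_{L^1_2\cap Y}\leq\eps\qquad\text{and}\qquad\norm{g(t)}_Y\geq1/\eps.$$
\end{itemize}
\end{theorem}

\begin{remark}
We list some consequences and limitations.
\begin{enumerate}
\item The equation is locally well-posed in $L^1_2\cap L^\infty$. For hard spheres in $\R^3$ and $p>1$, it is well-posed in $L^1_2\cap L^p$ exactly when $p>3/2$. For $(d,\gamma)\neq(3,1)$ the exact condition is $p\geq p_c$.
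\item If $T^*<\infty$, then \eqref{lifespan} and \eqref{interp} show that every $L^p$ norm with $p>p_c$ tends to infinity at $T^*$. In particular $\norm{f(t)}_{L^\infty}\geq c(f_0)(T^*-t)^{-d/(d-\gamma)}$ near $T^*$.
\item Lemma \ref{lem:trilinear} shows that $Q_3$ is a continuous cubic map on $X$. By Picard's theorem the four-wave kinetic equation is therefore locally well-posed in $L^{3/2,1}(\R^3)$. This space is scale invariant and contains the weighted spaces of \cite{GIT,AL3}.
\item Theorem \ref{theo:sharp}(i) gives finite time blow-up for every $d\geq3$ and every kernel considered here. To our knowledge it is the first blow-up result for \eqref{BN} without isotropy. The data are unbounded, however. We do not prove blow-up for bounded non-isotropic data, nor the formation of a condensate.
\item We do not treat $d=2$. For $(d,\gamma)=(3,1)$ and $\inf b=0$, the exponent $3/2$ is sharp but we do not determine the best second index.
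\end{enumerate}
\end{remark}

\section{A priori estimate: control by the critical norm}\label{sec:apriori}

The purpose of this section is to show that the $X$ norm of a solution controls all its other Lorentz norms.

We treat at the same time the truncated equations used later. For $n\in\{0,1,\dots,\infty\}$, let $G^n$, $\nu^n$ and $Q_2^n$ be defined with the kernel $B\one_{\abs{v-v_*}\leq n}$, and consider
\begin{equation}\label{BNn}
\partial_tf=Q^n(f):=Q_2^n(f)+Q_3(f).
\end{equation}
Solutions are defined as before. The case $n=\infty$ is \eqref{BN}, and $n=0$ is the purely cubic equation. In Sections \ref{sec:apriori} to \ref{sec:uniqueness} no constant depends on $n$.

\begin{theorem}\label{theo:apriori}
Let $f$ be a solution of \eqref{BNn} on $[0,T]$ and let $\mathcal A(t)=\int_0^t\norm f_X^2ds$. For every $Y$ and every $t\leq T$,
\begin{equation}\label{apriori}
\Big\|f(t)+\int_0^tf\nu^n(f)\,ds\Big\|_Y\leq\left(\norm{f_0}_Y+Ct\norm{f_0}_{L^1_2}^2+C\mathcal A(t)\right)e^{C\mathcal A(t)}.
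\end{equation}
Moreover, there is $C_1\geq1$ such that, if $R\geq1+\norm{f_0}_{L^1_2\cap X}$,
\begin{equation}\label{T0}
\norm{f(t)}_X\leq C_1R\quad\text{for }t\leq\min(T,T_0),\qquad T_0:=(2C_1^2R^2)^{-1}.
\end{equation}
\end{theorem}

\subsection{Key properties of the collision operators}

Put $\kappa=d-2-\gamma$. Then $0\leq\kappa<d-1$, and $\kappa=0$ exactly when $(d,\gamma)=(3,1)$. The four velocities of a collision form a rectangle: $v'=v+x$, $v'_*=v+y$ and $v_*=v+x+y$, with $x\perp y$. Carleman's representation (see \cite{GPV}) states that for Borel $H\geq0$,
\begin{equation}\label{Carleman}
\int H(v',v'_*)\,d\mu=2^{d-1}\int_{\R^d}\frac{dx}{\abs x}\int_{x^\perp}\frac{H(v+x,v+y)}{\abs{x+y}^\kappa}\,b\Big(\frac{\abs y^2-\abs x^2}{\abs y^2+\abs x^2}\Big)dy.
\end{equation}

The next inequality is due to Oberlin and Stein \cite{OS}. A short proof is included in the Appendix.

\begin{lemma}\label{lem:OS}
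For a lower semicontinuous $g\geq0$ let $\mathcal Rg(\omega)=\sup_{s\in\R}\int_{\{z\cdot\omega=s\}}g$. With $d'=d/(d-1)$,
$$\norm{\mathcal Rg}_{L^d(\Sp^{d-1})}\leq C\norm g_{L^{d',1}}.$$
\end{lemma}

\begin{prop}\label{prop:bilinear}
For $f,g\in X$ the functions $G(f,g)$ and $N(f,g)$ are continuous, and for every $v\in\R^d$
$$\abs{G(f,g)(v)}+\abs{N(f,g)(v)}\leq C\norm f_X\norm g_X.$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:bilinear}]
Both operators commute with translations, which act continuously on $X$. It is therefore enough to prove the bound at $v=0$, for $f,g\geq0$. Let $\Lambda(f,g)$ be $G(f,g)(0)$ or $N(f,g)(0)$.

We begin with indicators of Borel sets $A,A'$ of finite measure. By outer regularity we may take $A'$ open. In \eqref{Carleman} the second function is evaluated at $z=y$ or $z=x+y$. In both cases $z$ runs over a hyperplane orthogonal to $x$, and $\abs{x+y}\geq\max(\abs x,\abs z)$. Hence, for $a\in\{0,\kappa\}$,
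$$\Lambda(\one_A,\one_{A'})\leq C\int_{\Sp^{d-1}}\Big(\int_0^\infty\one_A(r\omega)r^{d-2-a}dr\Big)\mathcal R\big(\abs\cdot^{a-\kappa}\one_{A'}\big)(\omega)\,d\omega.$$
As $r^{-1-a}$ is decreasing, the first factor is at most $C(\int_0^\infty\one_A(r\omega)r^{d-1}dr)^{(d-1-a)/d}$. By Jensen's inequality its $L^{d'}$ norm is at most $C\abs A^{(d-1-a)/d}$. The rearrangement of $\abs\cdot^{a-\kappa}\one_{A'}$ is at most $Cs^{(a-\kappa)/d}\one_{s<\abs{A'}}$. H\"older's inequality and Lemma \ref{lem:OS} now give
$$\Lambda(\one_A,\one_{A'})\leq C\abs A^{\frac{d-1-a}d}\abs{A'}^{\frac{d-1+a-\kappa}d}.$$
In other words, with either choice of signs,
\begin{equation}\label{restricted}
\Lambda(\one_A,\one_{A'})\leq C\abs A^{\frac1{p_c}\pm\frac\kappa{2d}}\abs{A'}^{\frac1{p_c}\mp\frac\kappa{2d}}.
\end{equation}
In particular null sets do not contribute.

In general $f\leq\sum_{i\in\mathbb Z}f^\sharp(2^i)\one_{A_i}$ almost everywhere, where $A_i=\{f^\sharp(2^{i+1})<f\leq f^\sharp(2^i)\}$ has measure at most $2^{i+1}$. The sequence $\alpha_i=2^{i/p_c}f^\sharp(2^i)$ satisfies $\norm\alpha_{\ell^{q_c}}\leq C\norm f_X$. Define $\beta_j$ from $g$ in the same way. By \eqref{restricted},
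$$\Lambda(f,g)\leq C\sum_{i,j}2^{-\kappa\abs{i-j}/(2d)}\alpha_i\beta_j.$$
The sum is $\norm\alpha_{\ell^1}\norm\beta_{\ell^1}$ if $\kappa=0$. If $\kappa>0$ it is at most $C\norm\alpha_{\ell^2}\norm\beta_{\ell^2}$ by Young's inequality.
\end{proof}

\begin{lemma}\label{lem:trilinear}
Let $\mathcal M$ be one of $\T(f_1,f_2,f_3)$, $f_1G(f_2,f_3)$, $f_1N(f_2,f_3)$, and let $\Pi_i=\prod_{j\neq i}\norm{f_j}_X$. Then
\begin{itemize}
\item[(a)] $\norm{\mathcal M}_{L^1}\leq C\norm{f_i}_{L^1}\Pi_i$ for each $i$;
\item[(b)] $\norm{\mathcal M}_Y\leq C\norm{f_i}_Y\Pi_i$ for $i=1$, and for each $i$ in the case of $\T$;
\item[(c)] $\norm{\mathcal M}_{L^1_k}\leq C_k\sum_i\norm{f_i}_{L^1_k}\Pi_i$ for every $k\geq0$.
\end{itemize}
In particular $Q_3$ is Lipschitz on bounded subsets of $L^1_k\cap Y$ whenever $Y$ is admissible.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:trilinear}]
We may take $f_i\geq0$. Then $\int\mathcal M\,dv$ is the integral, for $d\mu\,dv$, of a product of three functions placed at three vertices of the collision rectangle. This measure is invariant under $v\leftrightarrow v_*$, under $v'\leftrightarrow v'_*$ and under $(v,v_*)\leftrightarrow(v',v'_*)$. We can thus move $f_i$ to the vertex $v$. The other two functions then form $G$ or $N$, and Proposition \ref{prop:bilinear} gives (a).

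For $Y=L^\infty$, (b) follows from the same proposition after bounding $f_i$ by its supremum. Interpolation with (a) gives (b) for all $Y$. Finally (c) follows from (a), using $\jp v^k\leq C_k(\jp{v'}^k+\jp{v'_*}^k)$ in the case of $\T$.
\end{proof}

We also record some bounds for the quadratic part. Let $l_b=\int b\,d\sigma$. Since
\begin{equation}\label{kernel}
\jp v^\gamma-\jp{v_*}^\gamma\leq\abs{v-v_*}^\gamma\leq\jp v^\gamma+\jp{v_*}^\gamma,
\end{equation}
we have, for $f\geq0$,
\begin{equation}\label{nu}
l_b\left(\jp v^\gamma\norm f_{L^1}-\norm f_{L^1_1}\right)\leq\nu(f)\leq2l_b\jp v^\gamma\norm f_{L^1_1}.
\end{equation}
The exchange $(v,v_*)\leftrightarrow(v',v'_*)$ gives the first estimate below. The second then follows from Proposition \ref{prop:bilinear} and \eqref{interp}:
\begin{equation}\label{gain}
\norm{G(f,g)}_{L^1_k}\leq C_k\norm f_{L^1_{k+1}}\norm g_{L^1_{k+1}},\qquad\norm{G(f,g)}_Y\leq C\norm f_{L^1_1\cap X}\norm g_{L^1_1\cap X}.
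\end{equation}
Together with Lemma \ref{lem:trilinear}(a), these bounds show that every term of $Q^n(f)$ is in $L^1([0,T]\times\R^d)$ when $f$ is in the solution class. Hence a solution is absolutely continuous in $t$ for almost every $v$.

\subsection{Propagation of Lorentz norms}

\begin{proof}[Proof of Theorem \ref{theo:apriori}]
In \eqref{apriori} we may assume $t=T$ and $f_0\in Y$. Set
$$w=f_0+\int_0^TG(f)\,ds,\qquad(Ku)(t)=\int_0^t\big(\T(u,f,f)+uG(f)\big)\,ds.$$
Discarding the cubic loss term, we get
$$f(t)+\int_0^tf\nu^n(f)\,ds\leq w+(Kf)(t).$$
The operator $K$ is linear and preserves order. By iteration the left-hand side is at most $\sum_{j<m}K^jw+K^mf$ for every $m\geq1$. Lemma \ref{lem:trilinear} and induction give, for $Z=L^1$ or $Z=Y$,
$$\norm{(K^ju)(t)}_Z\leq\frac{(C\mathcal A(t))^j}{j!}\sup_{[0,t]}\norm u_Z.$$
So $K^mf\to0$ in $L^1$, and the series has $Y$ norm at most $\norm w_Ye^{C\mathcal A(T)}$. With \eqref{gain} this is \eqref{apriori}.

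Now take $Y=X$. As long as $t\leq R^{-2}$ and $\mathcal A(t)\leq1$, \eqref{apriori} gives $\norm{f(t)}_X\leq C_1R$, and so $\mathcal A(t)\leq C_1^2R^2t$. The continuous function $\mathcal A$ therefore cannot reach $1$ before $T_0$.
\end{proof}

\section{Creation of moments}\label{sec:moments}

This section provides the moment bounds needed for uniqueness. By Lemma \ref{lem:trilinear}(c) the cubic part loses no moment, so the classical Povzner argument (see \cite{MW}) is needed only for $Q_2$.

We call a function \emph{regular} if it belongs to $L^\infty$ and to every $L^1_k$. For a function of $t\in[0,T]$, each of these norms is required to be bounded in $t$. If $f$ is regular then $\jp vf\in L^1\cap L^3\subset X$, because $p_c\leq2$.

\subsection{A Povzner inequality}

\begin{lemma}\label{lem:povzner}
For $k>2$ there are $c_k,C_k>0$ such that, whenever $\abs{v_*}\leq\abs v$,
$$\int_{\Sp^{d-1}}b\left(\jp{v'}^k+\jp{v'_*}^k-\jp v^k-\jp{v_*}^k\right)d\sigma\leq C_k\jp v^{k-1}\jp{v_*}-c_k\jp v^k.$$
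\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:povzner}]
From $\abs{v'-v_*}=\abs{v-v_*}\cos\frac\theta2$ we get $\jp{v'}\leq\jp v\cos\frac\theta2+2\jp{v_*}$. The same holds for $v'_*$ with the sine. Hence
$$\jp{v'}^k+\jp{v'_*}^k\leq\left(\cos^k\tfrac\theta2+\sin^k\tfrac\theta2\right)\jp v^k+C_k\jp v^{k-1}\jp{v_*}.$$
The first bracket is smaller than $1$ for $0<\theta<\pi$, and we integrate in $\sigma$.
\end{proof}

\subsection{The moments of a regular solution}

\begin{prop}\label{prop:moments}
Let $f\neq0$ be a regular solution of \eqref{BNn} on $[0,T]$ with $\norm{f(t)}_{L^1_2\cap X}\leq M$, and let $k>2$. Then $\norm{f(t)}_{L^1_k}\leq e^{Ct}\norm{f_0}_{L^1_k}$, where $C$ depends on $k$ and $M$. If $n=\infty$ and $\gamma>0$, then also
\begin{equation}\label{creation}
\norm{f(t)}_{L^1_k}\leq C't^{-(k-2)/\gamma},\qquad0<t\leq T,
\end{equation}
where $C'$ depends only on $k$, $M$, $T$ and a positive lower bound for the mass.
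\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Write $m_k=\norm{f(t)}_{L^1_k}$. By symmetry, $\int Q_2^n(f)\jp v^kdv$ is the integral over $\{\abs{v_*}\leq\abs v,\ \abs{v-v_*}\leq n\}$ of $ff_*\abs{v-v_*}^\gamma$ times the left-hand side in Lemma \ref{lem:povzner}. On this set $\abs{v-v_*}^\gamma\leq2\jp v$. Dropping the negative term and using Lemma \ref{lem:trilinear}(c), we get $m_k'\leq Cm_k$.

If $n=\infty$ we keep the negative term. By \eqref{kernel} and the bound $\iint_{\abs{v_*}\leq\abs v}ff_*\jp v^{k+\gamma}\geq m_0m_{k+\gamma}/2$,
$$m_k'\leq Cm_k-\tfrac12c_km_0m_{k+\gamma}.$$
With $\beta=\gamma/(k-2)$, H\"older's inequality gives $m_{k+\gamma}\geq m_2^{-\beta}m_k^{1+\beta}$. So $y=e^{-Ct}m_k$ satisfies $y'\leq-cy^{1+\beta}$, and therefore $y\leq(c\beta t)^{-1/\beta}$.
\end{proof}

\section{Uniqueness and stability of solutions}\label{sec:uniqueness}

In this section we compare two solutions, only one of which is assumed to have more than two moments. Throughout, $Y$ is admissible and $\norm\cdot$ is the norm of $L^1_2\cap Y$.

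\subsection{Evolution of the difference}

\begin{lemma}\label{lem:difference}
Let $g$ be a solution of \eqref{BNn} on $[0,T]$. Let $f$ be either another solution, in which case $e=0$, or a non-negative regular function with $\partial_tf=Q^n(f)+e$ and $e\in L^1([0,T],L^1_2\cap Y)$. Assume $\norm{f(t)},\norm{g(t)}\leq M$ and put $h=f-g$. Then, with $C$ depending on $M$,
\begin{align}
\norm{h(t)}_{L^1}&\leq\norm{h(0)}_{L^1}+C\int_0^t\big(\norm h_{L^1_2}+\norm e\big)ds,\label{diff1}\\
\norm{h(t)}_Y&\leq\norm{h(0)}_Y+C\int_0^t\big(\norm h+\norm e\big)ds+C\Big\|\int_0^t\jp v^\gamma f\,\norm h_{L^1_2}\,ds\Big\|_Y.\label{diff2}
\end{align}
If $f$ is bounded in $L^1_{2+\gamma}$ on $[r,t]$, then also
\begin{equation}\label{diff3}
\norm{h(t)}_{L^1_2}\leq\norm{h(r)}_{L^1_2}+C\int_r^t\big(\norm h+\norm e+\norm f_{L^1_{2+\gamma}}\norm h_{L^1}\big)ds.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:difference}]
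We have $f\nu^n(f)-g\nu^n(g)=f\nu^n(h)+h\nu^n(g)$ and $\nu^n(g)\geq0$. Hence
$$\partial_t\abs h\leq G(\abs h,f+g)+f\nu(\abs h)+\abs{Q_3(f)-Q_3(g)}+\abs e.$$
Integrating in time and using \eqref{nu}, \eqref{gain} and Lemma \ref{lem:trilinear}, we obtain \eqref{diff1} and \eqref{diff2}.

For \eqref{diff3} let $\Psi=\jp v^2\one_{h>0}$. For almost every $v$,
$$\jp v^2\big(h^+(t)-h^+(r)\big)=\int_r^t\Psi\big(Q^n(f)-Q^n(g)+e\big)ds.$$
Since $g<f$ where $\Psi\neq0$, every term on the right other than $\Psi G^n(g)$ is integrable on $[r,t]\times\R^d$. That term has a sign, so the identity shows that it is integrable too. We may therefore symmetrise:
$$\int\Psi\big(Q^n_2(f)-Q^n_2(g)\big)dv=\frac12\iint_{\abs{v-v_*}\leq n}(ff_*-gg_*)\,\Delta\,d\mu\,dv,$$
where $\Delta=\Psi'+\Psi'_*-\Psi-\Psi_*$.

Note that $0\leq\Psi'+\Psi'_*\leq\jp v^2+\jp{v_*}^2$. So the integrand is non-positive when $h$ and $h_*$ are both positive or both non-positive. If $h>0\geq h_*$, then
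$$-\jp v^2\leq\Delta\leq\jp{v_*}^2,\qquad-f\abs{h_*}\leq ff_*-gg_*\leq\abs hf_*.$$
The remaining case is symmetric. In all cases
$$(ff_*-gg_*)\Delta\leq\jp v^2f\abs{h_*}+\jp{v_*}^2f_*\abs h.$$
By \eqref{kernel}, the quadratic part thus contributes at most $C(\norm f_{L^1_{2+\gamma}}\norm h_{L^1}+\norm h_{L^1_2})$. The cubic part contributes at most $C\norm h$ by Lemma \ref{lem:trilinear}(c). We conclude by writing $\abs h=2h^+-h$, since conservation of mass and energy gives $\frac d{dt}\int h\jp v^2dv=\int e\jp v^2dv$.
\end{proof}

\subsection{Two stability estimates}

\begin{prop}\label{prop:stability}
Let $f,g$ be solutions of \eqref{BN} on $[0,T]$ such that, for $0<t\leq T$,
\begin{equation}\label{hyp}
\norm{f(t)},\ \norm{g(t)},\ t\norm{f(t)}_{L^1_{2+\gamma}},\ \Big\|\int_0^T\jp v^\gamma f\,ds\Big\|_Y\leq M.
\end{equation}
If $0<\delta\leq\min(1,T)$ and $\norm{f_0-g_0}\leq\delta$, then, with $C$ depending on $M$ and $T$,
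$$\sup_{[0,T]}\norm{f-g}\leq C\Big(\delta^{1/2}+\int_{\abs v>\delta^{-1/4}}f_0\jp v^2dv\Big).$$
In particular $f_0=g_0$ implies $f=g$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:stability}]
Let $U(t)=\sup_{[0,t]}\norm h_{L^1_2}$. The last term of \eqref{diff2} is at most $CU(t)$, so Gr\"onwall's lemma gives $\norm{h(t)}\leq C(\delta+U(t))$. By \eqref{diff1}, $\norm{h(t)}_{L^1}\leq\delta+CtU(t)$. We insert both bounds in \eqref{diff3} with $r=\delta$. For $t\geq\delta$,
$$U(t)\leq U(\delta)+C\delta\big(1+\log(T/\delta)\big)+C\int_\delta^tU\,ds.$$
Hence $U(T)\leq C(U(\delta)+\delta^{1/2})$.

It remains to bound $U(\delta)$. Let $s\leq\delta$ and $\varrho=\delta^{-1/4}$. Both $\norm{h(s)}_{L^1}$ and $\norm{f(s)-f_0}_{L^1}$ are at most $C\delta$. By conservation and $h^+\leq f$,
$$\norm{h(s)}_{L^1_2}\leq\delta+2\int h^+(s)\jp v^2dv\leq C\varrho^2\delta+2\int_{\abs v>\varrho}f(s)\jp v^2dv.$$
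By conservation again, the last integral is at most $\int_{\abs v>\varrho}f_0\jp v^2dv+C\varrho^2\delta$. As $\varrho^2\delta=\delta^{1/2}$, the estimate follows. Uniqueness is obtained by letting $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:forced}
Let $F\geq0$ be regular on $[0,T]$ with $\partial_tF=Q^n(F)+e$, and let $g$ be a solution of \eqref{BNn} with $g(0)=F(0)$. If $\norm F_{L^1_3}$, $\norm{\jp vF}_X$ and $\norm g_X$ are at most $M$ on $[0,T]$, then
$$\sup_{[0,T]}\norm{F-g}_{L^1_2\cap X}\leq C(M,T)\int_0^T\norm e_{L^1_2\cap X}\,dt.$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:forced}]
Add \eqref{diff2} and \eqref{diff3}, with $Y=X$ and $r=0$. This gives $\norm{h(t)}\leq C\int_0^t(\norm h+\norm e)ds$, and Gr\"onwall's lemma applies.
\end{proof}

\section{Local existence of solutions}\label{sec:existence}

We now construct solutions, first for regular data and then in general, and complete the proofs of Theorems \ref{theo:unique} and \ref{theo:exist}.

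\subsection{Solutions with regular data}

\begin{lemma}\label{lem:regular}
Let $f_0\geq0$ be regular and let $T_0$ be as in \eqref{T0}. For each $n\leq\infty$, equation \eqref{BNn} has a regular solution on $[0,T_0]$ with datum $f_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Let first $n<\infty$ and $k\geq2$. The kernel of $Q_2^n$ is bounded. By Proposition \ref{prop:bilinear} and Lemma \ref{lem:trilinear},
$$\partial_tf=G^n(\abs f)+\T(\abs f)+f\big(V(f)-\nu^n(f)\big)$$
is an ordinary differential equation in $L^1_k\cap L^\infty$ whose right-hand side is Lipschitz on bounded sets. Its local solution is non-negative by Duhamel's formula, so it solves \eqref{BNn}. It preserves mass and energy by the collision symmetries, all the integrals involved being absolutely convergent.

Up to time $T_0$, Theorem \ref{theo:apriori} bounds its $X$ and $L^\infty$ norms. The inequality
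$$\norm{Q^n(f)}_{L^1_k}\leq C_{n,k}\big(\norm f_{L^1}+\norm f_X^2\big)\norm f_{L^1_k}$$
then bounds its $L^1_k$ norm. Hence the solution $f_n$ exists on $[0,T_0]$. It does not depend on $k$, so it is regular. By Theorem \ref{theo:apriori} and Proposition \ref{prop:moments}, its $L^\infty$ and $L^1_k$ norms are bounded uniformly in $n$.

For $1\leq m\leq n$ we have $\partial_tf_m=Q^n(f_m)+e$ with $e=Q_2^m(f_m)-Q_2^n(f_m)$. The kernel appearing in $e$ is at most $B\abs{v-v_*}/m$, so $\norm e_{L^1_2}\leq C/m$. Also $\abs e\leq G(f_m)+C\jp vf_m$ is bounded in $L^3$. By \eqref{interp}, $e\to0$ in $X$ as $m\to\infty$, uniformly in $t$ and $n$. Proposition \ref{prop:forced} shows that $(f_n)$ is a Cauchy sequence in $C([0,T_0],L^1_2\cap X)$. The map $Q$ is continuous from $L^1_2\cap X$ to $L^1$, and $Q^n(f_n)-Q(f_n)\to0$ in $L^1$. So the limit is a regular solution of \eqref{BN}.
\end{proof}

\subsection{Solutions with general data}

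\begin{proof}[Proof of Theorems \ref{theo:unique} and \ref{theo:exist}]
Let $0\leq f_0\in L^1_2\cap X$. If $f_0=0$, the only solution is $0$ by conservation of mass. Otherwise let $f_{0,j}=\min(f_0,j)\one_{\abs v\leq j}$, which converges to $f_0$ in $L^1_2\cap X$. Lemma \ref{lem:regular} gives regular solutions $f_j$ on the common interval $[0,T_0]$, with $R=1+\norm{f_0}_{L^1_2\cap X}$.

For large $j$ they satisfy \eqref{hyp} with $Y=X$ and a common $M$. Indeed, the moment bound is \eqref{creation} with $k=2+\gamma$, and it is trivial if $\gamma=0$. The last bound follows from \eqref{apriori} and the lower bound in \eqref{nu}. As $f_{0,j}\leq f_0$, Proposition \ref{prop:stability} shows that $(f_j)$ converges in $L^1_2\cap X$, uniformly on $[0,T_0]$. The limit $f$ is a solution. It satisfies \eqref{hyp}, and \eqref{creation} if $\gamma>0$, by Fatou's lemma.

Let $g$ be any solution on $[0,T]$ with datum $f_0$. By Theorem \ref{theo:apriori} it is bounded in $X$, and in every $Y$ that contains $f_0$. The construction above can thus be started from any $g(t_1)$, on an interval whose length $\tau$ does not depend on $t_1$. By Proposition \ref{prop:stability} it reproduces $g$ there. This gives uniqueness in finitely many steps. It also gives the moment bound at time $t$, by taking $t_1=\max(0,t-\tau)$. Theorem \ref{theo:unique} is proved. The same argument shows that a solution with regular datum is regular.

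By uniqueness there is a maximal solution. Restarting it at time $t$ gives \eqref{lifespan}.

We turn to continuous dependence. Let $T<T^*(f_0)$, and let $M$ bound $f$ in $L^1_2\cap Y$ on $[0,T]$. The other quantities in \eqref{hyp} that involve $f$ are bounded as well, by Theorem \ref{theo:unique}, \eqref{apriori} and \eqref{nu}. By the construction and Theorem \ref{theo:apriori} there are $\tau>0$ and $M'$ with the following property: a solution of norm at most $M+1$ at a time $t_1$ exists on $[t_1,t_1+\tau]$ and has norm at most $M'$ there.

Suppose that the solutions $g_j$ with data $g_{0,j}$ converge to $f$ uniformly on $[0,t_1]$, which is true for $t_1=0$. For large $j$ they are then bounded by $M'$ up to time $t_1+\tau$. Proposition \ref{prop:stability} extends the convergence to $[0,\min(T,t_1+\tau)]$. Finitely many steps reach $T$, and one more shows that $T^*(g_{0,j})>T$.
\end{proof}

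The last argument, with Proposition \ref{prop:forced} in place of Proposition \ref{prop:stability}, also proves the following statement.

\begin{prop}\label{prop:approx}
Let $F_j\geq0$ be regular on $[0,T]$, with $\norm{F_j}_{L^1_3}+\norm{\jp vF_j}_X$ bounded uniformly in $j$ and $t$. Suppose that $Q(F_j)-\partial_tF_j\to0$ in $L^1([0,T],L^1_2\cap X)$. Then $T^*(F_j(0))>T$ for large $j$, and the solution $f_j$ with datum $F_j(0)$ satisfies $\sup_{[0,T]}\norm{f_j-F_j}_{L^1_2\cap X}\to0$.
\end{prop}

\section{Blow-up and norm inflation below the critical space}\label{sec:sharp}

This section contains the proof of Theorem \ref{theo:sharp}, and $Y=L^{p,q}$ is as in that theorem. To a regular solution $f$ on $[0,T]$ we attach its amplification factor $E_f$ and a number $I(f)$:
$$E_f(t,v)=\exp\int_0^tW(f(s))(v)\,ds,\qquad I(f)=\int_0^TE_f(t,0)^2dt.$$
By \eqref{PW}, $f(t)\geq E_f(t)f_0$. By Proposition \ref{prop:bilinear} and \eqref{nu}, $E_f$ is continuous and
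\begin{equation}\label{Ebound}
E_f\leq\exp\Big(CT\sup_{[0,T]}\norm f_X^2\Big).
\end{equation}
Moreover, convergence of solutions in $L^\infty([0,T],L^1_2\cap X)$ implies locally uniform convergence of $E_f$. Our goal is to make $I(f)$ large by perturbations that are small in $Y$.

For $\lambda\geq1$ we will use
\begin{equation}\label{norms}
\|u^\lambda\|_{L^{p,q}}=\lambda^{d/p_c-d/p}\norm u_{L^{p,q}},\qquad\|u^\lambda\|_{L^1_k}\leq\lambda^{d/p_c-d}\norm u_{L^1_k}.
\end{equation}

\subsection{Cancellation between distant scales}

\begin{lemma}\label{lem:cancel}
Let $f\in X$, and let $(u_j)$ be bounded in $X$ with $u_j\to0$ in $L^1$. Then $V(f,u_j)\to0$ uniformly on $\R^d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
By density and Proposition \ref{prop:bilinear} we may assume that $f$ is $C^1$ and supported in a ball $D$. We show that $\abs{V(f,u)}\leq C_f\norm u_{L^1}$. Write
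$$V(f,u)=\int u'(f'_*-f_*)\,d\mu-\int f'u_*\,d\mu.$$
In the variables of \eqref{Carleman},
$$\abs{f'_*-f_*}\leq C_f\abs x\big(\one_D(v+y)+\one_D(v+x+y)\big).$$
The factor $\abs x$ cancels the weight $1/\abs x$. The integral of the bracket against $\abs y^{-\kappa}$ over $x^\perp$ is bounded uniformly in $v$ and $x$, since $\kappa<d-1$. So the first term is at most $C_f\norm u_{L^1}$.

In the second term $v'$ runs over a sphere of diameter $\abs{v-v_*}$, whose part inside $D$ has bounded area. Hence $\int\abs{f'}d\sigma\leq C_f\min(1,\abs{v-v_*}^{1-d})$. This stays bounded after multiplication by $\abs{v-v_*}^\gamma$, and we integrate in $v_*$.
\end{proof}

\subsection{Construction of amplifying profiles}

\begin{lemma}\label{lem:seed}
There is $c_0>0$ such that for every $\eta>0$ one can find a bounded, compactly supported $\phi\geq0$ with
$$\norm\phi_X\leq1,\qquad V(\phi)(0)\geq c_0,\qquad\norm\phi_{L^1_2\cap Y}\leq\eta.$$
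\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:seed}]
Since $p\leq p_c$, replacing $\phi$ by $\phi^\lambda$ with $\lambda$ large makes the $L^1_2$ norm small and preserves the other conditions. We may also divide $\phi$ by a constant. So it is enough to find functions that are bounded in $X$ and arbitrarily small in $Y$, with $V(\phi)(0)$ bounded below by a positive constant.

We first build one function $\psi$ with $V(\psi)(0)>0$. Let $\psi=\one_{A_1\cup A_2}$, where
$$A_i=\{x:1\leq x_i\leq2,\ \abs{x-x_ie_i}\leq\delta\}$$
and $\delta$ is small. For $x\in A_i$, the hyperplane $x+x^\perp$ misses the other tube and meets $A_i$ in a set of area $O(\delta^{d-1})$. By \eqref{Carleman}, $N(\psi)(0)=O(\delta^{2d-2})$. If $x\in A_1$ and $\abs{x-x_1e_1}\leq\delta/10$, then $x^\perp$ meets $A_2$ in a set of area at least $c\delta^{d-2}$. On that set $1/3\leq\abs y/\abs x\leq3$, so $b$ is bounded below. Hence $G(\psi)(0)\geq c\delta^{2d-3}$. We fix $\delta$ so small that $V(\psi)(0)>0$.

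\medskip
\textbf{Case $p<p_c$.} Take $\phi=\psi^\lambda$ with $\lambda$ large, and use \eqref{scaling} and \eqref{norms}.

\medskip
\textbf{Case $p=p_c$ and $q>q_c=2$.} Take $\phi=J^{-1/2}\sum_{j=1}^J\psi^{\lambda^j}$ with $\lambda\geq2$. Since $\psi$ is dominated by the indicator of a ball centred at $0$, there are numbers $s_j=C\lambda^{-jd}$ such that
$$s^{1/p_c}\phi^\sharp(s)\leq CJ^{-1/2}\sum_{j=1}^J(s/s_j)^{1/p_c}\one_{s<s_j}.$$
The sum is bounded by a constant, and its $L^1(ds/s)$ norm is at most $CJ$. Hence $\norm\phi_{L^{p_c,r}}\leq CJ^{1/r-1/2}$, uniformly in $\lambda$. So $\phi$ is bounded in $X$, and small in $Y$ for large $J$. For fixed $J$, Lemma \ref{lem:cancel} and scaling show that the cross terms in $V(\phi)(0)$ vanish as $\lambda\to\infty$. Thus $V(\phi)(0)\to V(\psi)(0)$.

\medskip
\textbf{Case $(d,\gamma,p)=(3,1,3/2)$ and $q>1$.} We use an example of Knapp type. Consider the cap $\Omega_1=\{\abs{\omega-e_3}\leq\delta\}$ and the belt $\Omega_2=\{\abs{\omega_3}\leq\delta\}$ in $\Sp^2$. Their areas are $\pi\delta^2$ and $4\pi\delta$. For $L\geq1$ let $\phi=\phi_1+\phi_2$, where
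$$\phi_i(r\omega)=L^{-1}\abs{\Omega_i}^{-2/3}r^{-2}\,\one_{e^{-L}\leq r\leq1}\,\one_{\Omega_i}(\omega).$$
With $s_i=\abs{\Omega_i}e^{-3L}/3$, we have $\phi_i^\sharp(s)=L^{-1}(3s+3s_i)^{-2/3}$ for $s<(e^{3L}-1)s_i$, and $\phi_i^\sharp=0$ afterwards. Hence $\norm\phi_X\leq C$ and $\norm\phi_Y\leq CL^{1/q-1}$, uniformly in $\delta$. We fix $L$ large.

If $\omega\in\Omega_1$, the great circle orthogonal to $\omega$ lies in $\Omega_2$. So \eqref{Carleman} gives
$$G(\phi_1,\phi_2)(0)\geq8\pi(\inf b)\abs{\Omega_1}^{1/3}\abs{\Omega_2}^{-2/3},$$
a positive constant independent of $L$ and $\delta$.

Let now $2\delta<e^{-L}$ and $x\in\operatorname{supp}\phi_i$. The plane $x+x^\perp$ misses the support of the other function, since $\abs{z\cdot x}\leq2\delta\abs x$ for $z$ in that support. It meets $\operatorname{supp}\phi_i$ in a set of area $O(\abs{\Omega_i})$. Therefore $N(\phi)(0)\leq C_L\sum_i\abs{\Omega_i}^{2/3}$, which tends to $0$ with $\delta$. For small $\delta$ we get $V(\phi)(0)\geq G(\phi_1,\phi_2)(0)$.
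\end{proof}

Let $\phi$ be such a profile, with $\eta\leq1$. Lemma \ref{lem:regular} with $n=0$ gives a regular solution of
$$\partial_\tau\Phi=Q_3(\Phi),\qquad\Phi(0)=\phi.$$
By \eqref{T0} with $R=3$ and Lemma \ref{lem:trilinear}, $\norm{\Phi(\tau)-\phi}_X\leq C\tau$ on $[0,T_0]$. By Proposition \ref{prop:bilinear} there is therefore $S>0$, \emph{independent of $\eta$}, such that
\begin{equation}\label{S}
V(\Phi(\tau))(0)\geq c_0/2\qquad\text{for }0\leq\tau\leq S.
\end{equation}
We set $\rho=1+c_0S/4$.

\subsection{Insertion of a smaller scale}

\begin{prop}\label{prop:insert}
Let $f$ be a regular solution of \eqref{BN} on $[0,T]$ and let $a=(S/I(f))^{1/2}$. For $\lambda$ large enough, the solution $f_\lambda$ with datum $f(0)+a\phi^\lambda$ has lifespan greater than $T$, and $I(f_\lambda)\geq\rho I(f)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:insert}]
Let $E(t)=E_f(t,0)$ and $\tau(t)=a^2\int_0^tE^2ds$, so that $\tau(T)=S$. Define
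$$u(t)=aE(t)\,\Phi(\tau(t))^\lambda,\qquad F=f+u.$$
By \eqref{scaling}, $\partial_tu=W(f)(0)\,u+Q_3(u)$. As $\lambda\to\infty$, $u$ tends to $0$ in every $L^1_k$ while $\jp vu$ stays bounded in $X$, uniformly in $t$. Expanding $Q(F)$ gives
\begin{align*}
Q(F)-\partial_tF={}&G(u,f+F)+\big[\T(F)-\T(f)-\T(u)\big]+fV(u)\\
&+2FV(f,u)-F\nu(u)+u\big[W(f)-W(f)(0)\big].
\end{align*}
Each term is bounded in $L^1_2\cap X$, uniformly in $t$ and $\lambda\geq1$. We check that each tends to $0$ in this space for fixed $t$.

Every monomial in the second and third terms contains both $u$ and $f$. By \eqref{gain} and Lemma \ref{lem:trilinear}, the first three terms tend to $0$ in $L^1$ and are bounded in $L^1_3\cap L^\infty$. By interpolation they tend to $0$ in $L^1_2\cap X$. The fourth term is handled by Lemma \ref{lem:cancel}, and the fifth by \eqref{nu}. The last one is at most $C\jp vu$ in absolute value, so it tends to $0$ in $L^1_2$. Its $X$ norm is
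$$aE(t)\norm{\Phi(\tau(t))\big[W(f)(\cdot/\lambda)-W(f)(0)\big]}_X.$$
This tends to $0$ by continuity of $W(f)$ and dominated convergence, with majorant $C\jp v\Phi$.

Proposition \ref{prop:approx} now shows that $f_\lambda$ exists beyond $T$ for large $\lambda$, and that $f_\lambda-F\to0$ in $L^\infty([0,T],L^1_2\cap X)$. Using Lemma \ref{lem:cancel} once more,
$$W(f_\lambda(t))(0)\longrightarrow W(f(t))(0)+\tau'(t)V(\Phi(\tau(t)))(0),$$
boundedly in $t$. By \eqref{S}, $\lim E_{f_\lambda}(t,0)\geq E(t)e^{c_0\tau(t)/2}$. Therefore
$$\lim_{\lambda\to\infty}I(f_\lambda)\geq a^{-2}\int_0^Se^{c_0\tau}d\tau\geq\Big(1+\frac{c_0S}2\Big)I(f)>\rho I(f).\qedhere$$
\end{proof}

\subsection{Finite time blow-up}

\begin{proof}[Proof of Theorem \ref{theo:sharp}(i)]
Fix $0<T<\min(\eps,T^*(f_0))$. Let $f^{(0)}$ be the solution with datum $f_0$, and let $I_0=I(f^{(0)})$. As $S$ and $\rho$ do not depend on $\eta$, we can choose $\eta\leq1$ such that
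$$\eta\,(S/I_0)^{1/2}\sum_{j\geq0}\rho^{-j/2}\leq\eps/4.$$
Let $\phi$ be the corresponding profile. Repeated use of Proposition \ref{prop:insert} gives regular solutions $f^{(j)}$ on $[0,T]$ and scales $\lambda_j\geq1$ with
$$f^{(j+1)}(0)=f^{(j)}(0)+a_j\phi^{\lambda_j},\qquad I(f^{(j)})\geq\rho^jI_0,\qquad a_j\leq(S/I_0)^{1/2}\rho^{-j/2}.$$
By \eqref{norms}, $\|f^{(j)}(0)-f_0\|_{L^1_2\cap Y}\leq\eps/4$ for all $j$. The series
$$g_0=f_0+\sum_{j\geq0}a_j\phi^{\lambda_j}$$
converges in $L^1_2\cap L^{p_c,1}$, hence in $X$ and in $Y$. Its sum has compact support and lies within $\eps/4$ of $f_0$ in $L^1_2\cap Y$.

If $T^*(g_0)>T$, Theorem \ref{theo:exist} would make $(f^{(j)})$ bounded in $L^\infty([0,T],X)$. By \eqref{Ebound}, $I(f^{(j)})$ would then be bounded, which is false. Hence $T^*(g_0)\leq T$.
\end{proof}

\subsection{Norm inflation}

We now place a perturbation in the region where the amplification is large. It is spread over a fine set of small density. This lets it carry a fixed $Y$ norm while acting on the solution only through its small average.

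\begin{proof}[Proof of Theorem \ref{theo:sharp}(ii)]
Keep the notation of the previous proof and let $K=8/\eps^2$. As $I(f^{(j)})\to\infty$, there are $j$, a time $t_1\leq T$ and a ball $D$ centred at $0$ such that $E_{f^{(j)}}(t_1,\cdot)\geq2K$ on $D$.

For $\alpha\in(0,1)$ define $H$ by $Hc_{p,q}(\alpha\abs D)^{1/p}=\eps/4$. Since $p>1$, $H\alpha\to0$ as $\alpha\to0$. By Theorem \ref{theo:exist} we can fix $\alpha$ so small that the solution $\bar f$ with datum $f^{(j)}(0)+H\alpha\one_D$ exists on $[0,T]$, and
$$E_{\bar f}(t_1,\cdot)\geq K\text{ on }D,\qquad H\alpha\norm{\one_D}_{L^1_2}\leq\eps/4.$$

Let $\chi$ be the indicator of $[0,\alpha)+\mathbb Z$, and let $\chi_m(v)=\chi(mv_1v_2)$. Set
$$F_m=\bar f+H(\chi_m-\alpha)\one_DE_{\bar f}.$$
Since $\bar f\geq E_{\bar f}\bar f(0)$ and $E_{\bar f}$ is bounded,
\begin{equation}\label{sandwich}
H\chi_m\one_DE_{\bar f}\leq F_m\leq\bar F:=\bar f+C\one_D,
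\end{equation}
with $C$ independent of $m$. By \eqref{PW}, $\partial_tF_m=P(\bar f)+F_mW(\bar f)$. Hence
$$Q(F_m)-\partial_tF_m=\big[P(F_m)-P(\bar f)\big]+F_m\big[W(F_m)-W(\bar f)\big].$$

Fix $(t,v)$. Each bracket is a finite sum of integrals $\int\Theta\prod_z(\chi_m(z)-\alpha)\,d\mu$. Here $\Theta\in L^1(\mu)$ does not depend on $m$, and $z$ runs over a non-empty subset of $\{v',v'_*,v_*\}$. These integrals tend to $0$ by Lemma \ref{lem:osc}. Moreover $\abs{Q(F_m)-\partial_tF_m}\leq C(P(\bar F)+\jp v\bar F)$, and the right-hand side is bounded in $L^1_2\cap X$ on $[0,T]$. By dominated convergence, Proposition \ref{prop:approx} applies.

For large $m$, the solution $g_m$ with datum $f^{(j)}(0)+H\chi_m\one_D$ therefore exists beyond $T$, and $g_m(t_1)-F_m(t_1)\to0$ in $L^1\cap X\subset Y$. As $\chi_m\to\alpha$ weakly-$*$ in $L^\infty(D)$,
$$\norm{H\chi_m\one_D}_Y\to\eps/4,\qquad\norm{H\chi_m\one_D}_{L^1_2}\to H\alpha\norm{\one_D}_{L^1_2}.$$
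So $\norm{g_m(0)-f_0}_{L^1_2\cap Y}\leq\eps$ for large $m$. By \eqref{sandwich}, $\liminf\norm{g_m(t_1)}_Y\geq K\eps/4=2/\eps$. We take $g_0=g_m(0)$ with $m$ large.
\end{proof}

\appendix

\section{Auxiliary computations}

\subsection{Proof of Lemma \ref{lem:OS}}

Let $A$ be open with measure $m\in(0,\infty)$, and let $g\in C_c^\infty$ satisfy $0\leq g\leq\one_A$. The Fourier transform of $s\mapsto\int_{\{z\cdot\omega=s\}}g$ is $r\mapsto\hat g(r\omega)$, and $\abs{\hat g}$ is even. Hence
$$\mathcal Rg(\omega)\leq u(\omega):=\int_0^\infty\abs{\hat g(r\omega)}dr.$$
Since $\abs{\hat g}\leq m$, the Cauchy-Schwarz inequality gives, for every $\lambda>0$,
$$u(\omega)\leq m\lambda+C\lambda^{-1/4}\Big(\int_\lambda^\infty\abs{\hat g(r\omega)}^2r^{3/2}dr\Big)^{1/2}.$$
By Chebyshev's inequality,
$$\abs{\{u>2m\lambda\}}\leq Cm^{-2}\lambda^{-5/2}\int_{\abs\xi>\lambda}\abs{\hat g(\xi)}^2\abs\xi^{5/2-d}d\xi.$$
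We multiply by $m^d\lambda^{d-1}$ and integrate in $\lambda$. As $d>5/2$, we have $\int_0^{\abs\xi}\lambda^{d-7/2}d\lambda=C\abs\xi^{d-5/2}$. Plancherel's theorem then gives
$$\norm u_{L^d(\Sp^{d-1})}^d\leq Cm^{d-2}\norm g_{L^2}^2\leq Cm^{d-1}.$$
Letting $g$ increase to $\one_A$, we obtain $\norm{\mathcal R\one_A}_{L^d}\leq C\abs A^{1/d'}$.

A lower semicontinuous $g\geq0$ equals $\int_0^\infty\one_{\{g>t\}}dt$, and these level sets are open. By Minkowski's inequality,
$$\norm{\mathcal Rg}_{L^d}\leq C\int_0^\infty\abs{\{g>t\}}^{1/d'}dt\leq C\norm g_{L^{d',1}}.$$
This proves the lemma.

\subsection{Oscillations on the collision manifold}

\begin{lemma}\label{lem:osc}
Fix $v\in\R^d$ and $\Theta\in L^1(\mu)$, and let $\zeta(z)=z_1z_2$. Let $\varphi_1,\varphi_2,\varphi_3$ be bounded $1$-periodic Borel functions, at least one of which has mean zero. Then, as $m\to\infty$,
$$\int\Theta\,\varphi_1(m\zeta(v'))\,\varphi_2(m\zeta(v'_*))\,\varphi_3(m\zeta(v_*))\,d\mu\longrightarrow0.$$
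\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
In \eqref{Carleman} we parametrise $x^\perp$ by $(y_1,\dots,y_{d-1})$ when $x_d\neq0$. Then $\mu$ has a density in the variables $(x,y_1,\dots,y_{d-1})$. As $d\geq3$, these variables include, up to a translation, $\xi=(v'_1,v'_2)$ and $\xi'=(v'_{*1},v'_{*2})$. With $w=\xi+\xi'-(v_1,v_2)$,
$$\big(\zeta(v'),\zeta(v'_*),\zeta(v_*)\big)=(\xi_1\xi_2,\ \xi_1'\xi_2',\ w_1w_2).$$
The gradients of the three components in $(\xi,\xi')$ are $(\xi_2,\xi_1,0,0)$, $(0,0,\xi'_2,\xi'_1)$ and $(w_2,w_1,w_2,w_1)$. They are independent when $\xi'\neq0$ and $\xi,w$ are linearly independent, which is true almost everywhere.

The map is thus a submersion outside a null set, so the image of $\Theta\,d\mu$ has a density in $L^1(\R^3)$. Finally, $\prod_i\varphi_i(ms_i)$ converges weakly-$*$ in $L^\infty(\R^3)$ to its mean, which is zero.
\end{proof}

\begin{thebibliography}{99}

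\bibitem{ACG} R. J. Alonso, E. Carneiro, I. M. Gamba, Convolution inequalities for the Boltzmann collision operator, \emph{Comm. Math. Phys.} 298 (2010).

\bibitem{AL1} I. Ampatzoglou, T. L\'eger, On the ill-posedness of kinetic wave equations, arXiv:2411.12868.

\bibitem{AL2} I. Ampatzoglou, T. L\'eger, Moment-preserving Young's inequality for the hard potential Boltzmann gain operator, arXiv:2505.09554.

\bibitem{AL3} I. Ampatzoglou, T. L\'eger, On the optimal local well-posedness of the wave kinetic equation in $L^r$, arXiv:2511.15587.

\bibitem{AN} L. Arkeryd, A. Nouri, On the Cauchy problem with large data for a space-dependent Boltzmann-Nordheim boson equation, \emph{Commun. Math. Sci.} 15 (2017).

\bibitem{BS} C. Bennett, R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BL} J. Bourgain, D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} 201 (2015).

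\bibitem{BE} M. Briant, A. Einav, On the Cauchy problem for the homogeneous Boltzmann-Nordheim equation for bosons: local existence, uniqueness and creation of moments, \emph{J. Stat. Phys.} 163 (2016).

\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, F. Zheng, Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$, arXiv:2308.12197.

\bibitem{EV14} M. Escobedo, J. J. L. Vel\'azquez, On the blow up and condensation of supercritical solutions of the Nordheim equation for bosons, \emph{Comm. Math. Phys.} 330 (2014).

\bibitem{EV15} M. Escobedo, J. J. L. Vel\'azquez, Finite time blow-up and condensation for the bosonic Nordheim equation, \emph{Invent. Math.} 200 (2015).

\bibitem{GPV} I. M. Gamba, V. Panferov, C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009).

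\bibitem{GIT} P. Germain, A. D. Ionescu, M.-B. Tran, Optimal local well-posedness theory for the kinetic wave equation, \emph{J. Funct. Anal.} 279 (2020).

\bibitem{HJKL} L.-B. He, J.-C. Jiang, H.-W. Kuo, M.-H. Liang, The $L^p$ estimate for the gain term of the Boltzmann collision operator and its application, arXiv:2404.05517.

\bibitem{LL} W. Li, X. Lu, Global existence of solutions of the Boltzmann equation for Bose-Einstein particles with anisotropic initial data, \emph{J. Funct. Anal.} 276 (2019).

\bibitem{Lu99} X. Lu, Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation, \emph{J. Stat. Phys.} 96 (1999).

\bibitem{Lu04} X. Lu, On isotropic distributional solutions to the Boltzmann equation for Bose-Einstein particles, \emph{J. Stat. Phys.} 116 (2004).

\bibitem{Lu13} X. Lu, The Boltzmann equation for Bose-Einstein particles: condensation in finite time, \emph{J. Stat. Phys.} 150 (2013).

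\bibitem{Lu14} X. Lu, The Boltzmann equation for Bose-Einstein particles: regularity and condensation, \emph{J. Stat. Phys.} 156 (2014).

\bibitem{LM} X. Lu, C. Mouhot, On measure solutions of the Boltzmann equation, part I: moment production and stability estimates, \emph{J. Differential Equations} 252 (2012).

\bibitem{LuoLiu} S. Luo, J.-G. Liu, Bose-Einstein condensation without an initial low-energy concentration assumption, arXiv:2609.01436.

\bibitem{MW} S. Mischler, B. Wennberg, On the spatially homogeneous Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).

\bibitem{OS} D. M. Oberlin, E. M. Stein, Mapping properties of the Radon transform, \emph{Indiana Univ. Math. J.} 31 (1982).

\bibitem{Zhu} X. Zhu, Sharp decay thresholds in weighted $L^\infty$ for wave kinetic equations with power-law dispersion, arXiv:2607.14892.

\end{thebibliography}

\end{document}
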